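\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{{\bf M}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mfi}{\mathfrak{I}}
\newcommand{\ur}{\underline{r}_n}
\newcommand{\tN}{\tilde{N}}
\newcommand{\bG}{\bar{G}}
\newcommand{\ges}{\hat{\gamma}_n}
\newcommand{\aes}{\hat{\alpha}_n}
\newcommand{\ain}{\tilde{\alpha}_n}
\newcommand{\TOP}{\overset{P}\to}
\newcommand{\TOD}{\overset{d}\to}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

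\title{A Short Proof of Asymptotic Normality of Gaussian Quasi-Likelihood Estimators for Nonsynchronously Observed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
Ogihara and Uehara recently proved joint asymptotic normality of Gaussian quasi-likelihood estimators of the scale and the drift of a bivariate L\'evy process whose components are sampled at different times.
We give a short, self-contained proof of their theorem in its full generality.
Given the sampling times, the leading part of the score is a single compensated Poisson integral with a deterministic kernel, so its limit law can be read from its characteristic function.
The nonsynchronous covariance matrix is handled through an order-preserving linear map on $2\times2$ matrices.
No blocking, no martingale central limit theorem and no result from the diffusion case is needed.
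The proof also shows that one of the sampling assumptions is automatically satisfied, and that the asymptotic variance of the drift estimator is the same for all admissible sampling schemes.

\section{Introduction}

On a probability space $(\Omega,\mathcal F,P)$, consider the process $X=(X^1,X^2)^\top$ given by
\begin{equation}
dX_t=A(\alpha_0)\,dt+C(\gamma_0)\,dJ_t .
\end{equation}
The noise $J$ is a centered pure-jump L\'evy process in $\R^2$ with L\'evy measure $\nu$.
The unknown values $\alpha_0$ and $\gamma_0$ lie in bounded convex open sets $\Theta_\alpha\subset\R^{p_\alpha}$ and $\Theta_\gamma\subset\R^{p_\gamma}$, and $A$ and $C$ are known functions with values in $\R^2$ and $\R^{2\times2}$.
Each component of $X$ is recorded on its own random grid in $[0,T_n]$. The grids become fine while $T_n\to\infty$.

For diffusions, covariation estimators that accept such data go back to Malliavin and Mancino~\cite{mal-man02} and Hayashi and Yoshida~\cite{hay-yos05}.
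Ogihara and Yoshida~\cite{ogi-yos14} introduced a Gaussian quasi-likelihood built on the covariance matrix of all the observed increments.
Ogihara~\cite{ogi23} extended its theory to a growing horizon, and Ogihara and Ueno~\cite{ogi-uen25} derived tests from it.
For synchronously observed L\'evy driven equations, Gaussian quasi-likelihood estimation was developed by Masuda~\cite{mas13} and Masuda and Uehara~\cite{mas-ueh17}.
Ogihara and Uehara~\cite{ogi-ueh26} joined these two lines of work and proved that their estimators of $\gamma_0$ and $\alpha_0$ are jointly asymptotically normal at the rate $\sqrt{T_n}$.

The proof in~\cite{ogi-ueh26} is the only one that we know of.
It takes from~\cite{ogi23} the identification argument, the limits of the Hessians and their positivity.
It treats the plug-in of the scale estimator by a Taylor expansion of high order, and it bounds the drift score entrywise by summing over chains of overlapping intervals.
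It then cuts $[0,T_n]$ into blocks, estimates fourth moments by Kunita's inequality, and applies a martingale central limit theorem.

In this paper, we prove the same theorem from three observations.
\begin{enumerate}
\item The normalized covariance matrix of the data is the image of $CC^\top(\gamma)$ under a linear map $K$ that preserves order and the identity.
This gives the matrix bounds at once.
Moreover, $K(H)$ acts on drift vectors as the $2\times2$ matrix $H$ does, up to an end effect (Lemma~\ref{end-lem}).
The drift problem is therefore essentially synchronous.
\item The inverse covariance is a series of contractions that do not involve $\gamma$, with summable scalar coefficients.
Hence a first moment bound for a fixed matrix is automatically uniform in $\gamma$, derivatives included (Lemma~\ref{unif-lem}).
This settles both the uniform law of large numbers and the plug-in.
\item Given the sampling times, the leading part of the score is infinitely divisible with an explicit exponent.
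One third moment bound gives its normal limit.
\end{enumerate}
Several ingredients are borrowed.
The Neumann series for the inverse covariance and the bound $\|G\|\le1$ below are due to~\cite{ogi-yos14}, and the decomposition of the quadratic form in Lemma~\ref{quad-lem} is that of~\cite{ogi-ueh26}.
The Kullback--Leibler argument for consistency and the analysis of a Newton step are standard.
The third moment criterion for Poisson integrals is classical; see Peccati et al.~\cite{pec-etal10} for a quantitative form.
Ould Haye and Philippe~\cite{oul-phi26} use a similar characteristic function argument, conditionally on renewal times, for sampled moving averages.
We prove all of these ingredients where they are needed, and quote only textbook facts about Poisson integrals.

Section~\ref{main-section} recalls the setting and states the results, and Section~\ref{proofs-section} proves them.

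\section{Main results}\label{main-section}

The setting, the estimators and the assumptions in this section are those of~\cite{ogi-ueh26}.
We write $\|\cdot\|$ for the operator norm, $I$ for an identity matrix, and $x^{\otimes2}=xx^\top$.
Let $T_n=nh_n$, where the positive numbers $h_n$ satisfy, for an integer $m\ge3$,
\begin{equation}\label{hn-cond}
h_n\to0,\qquad n^{1-1/m}h_n\to\infty,\qquad nh_n^2\to0 .
\end{equation}
For $l\in\{1,2\}$, the component $X^l$ is observed at random times $0=S_0^{n,l}<\dots<S^{n,l}_{\M_l}\le T_n$.
These times and their numbers $\M_l=\M_{l,n}\geq1$ are independent of $J$.
Put $\M=\M_1+\M_2$, $I_i^l=[S^{n,l}_{i-1},S^{n,l}_i)$ and $\tau_l=S^{n,l}_{\M_l}$, and define
\[
r_n=\max_{l,i}\big\{|I_i^l|\vee(T_n-\tau_l)\big\},\qquad \ur=\min_{l,i}|I_i^l|,\qquad
G=\bigg(\frac{|I_i^1\cap I_j^2|}{|I_i^1|^{1/2}|I_j^2|^{1/2}}\bigg)_{i,j},\qquad
\mfi_l=\big(|I_i^l|^{1/2}\big)_{i}.
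\]
The vector $\Delta X\in\R^{\M}$ lists the increments of $X^1$ over the $I_i^1$ and then those of $X^2$ over the $I_j^2$.
The vector $\Delta\mcv(\alpha)$ is formed in the same way from the function $t\mapsto tA(\alpha)$.
Let $\mcd$ be the diagonal matrix of the interval lengths, in the same order.

Write $\Sigma_\gamma=CC^\top(\gamma)$ and $\Sigma_0=\Sigma_{\gamma_0}$.
Denote the diagonal entries of $\Sigma_\gamma$ by $V^1(\gamma),V^2(\gamma)$ and its off-diagonal entry by $V^{1,2}(\gamma)$, and let
\[
S_n(\gamma)=\mcd^{1/2}\begin{pmatrix}V^1(\gamma)I&V^{1,2}(\gamma)G\\ V^{1,2}(\gamma)G^\top&V^2(\gamma)I\end{pmatrix}\mcd^{1/2}.
\]
The scale estimator $\ges$ is a maximizer over $\bar\Theta_\gamma$ of
\[
\HH_n^1(\gamma)=-\tfrac12\Delta X^\top S_n^{-1}(\gamma)\Delta X-\tfrac12\log\det S_n(\gamma).
\]
The drift estimator starts from a minimizer $\ain$ of $|\mcd^{-1/2}(\Delta X-\Delta\mcv(\alpha))|^2$ over $\bar\Theta_\alpha$ and takes one Newton step:
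\[
\aes=\ain-\big(\partial_\alpha^2\HH_n^2(\ain)\big)^{-1}\partial_\alpha\HH_n^2(\ain),\qquad
\HH_n^2(\alpha)=-\tfrac12(\Delta X-\Delta\mcv(\alpha))^\top S_n^{-1}(\ges)(\Delta X-\Delta\mcv(\alpha)).
\]
If the Hessian is singular, $\aes$ may be defined arbitrarily.

\begin{description}
\item[Assumption (A1).] $J_1$ has mean zero, covariance matrix $I$, and finite moments of all orders.
\item[Assumption (A2).] $A$ and $C$ have continuous derivatives up to order $m\vee4$ on $\bar\Theta_\alpha$ and $\bar\Theta_\gamma$, and $\Sigma_\gamma\ge c_1I$ on $\bar\Theta_\gamma$ for a constant $c_1>0$.
\item[Assumption (A3).] $r_n\TOP0$, and $n^\delta T_n^{-1}(h_n/\ur)^4\TOP0$ for some $\delta>0$.
\end{description}
The next two assumptions are required for every sequence $0=s_0<s_1<\cdots$ whose steps are at most $1$ and are bounded away from $0$.
Let $q_n=\max\{k;s_k<T_n\}$.
Let $\mce^l_{(k)}$ be the diagonal projection onto the indices $i$ with $S^{n,l}_i\in(s_{k-1},s_k]$, and let $M_{l,k}=\tr\mce^l_{(k)}$.
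We say that an array $(x_{n,k})$ \emph{has density} $c$ if $\max_{1\le k\le q_n}|x_{n,k}-c(s_k-s_{k-1})|\TOP0$.
\begin{description}
\item[Assumption (A4).] For $l\in\{1,2\}$, the sequence $h_nM_{l,q_n+1}$ is tight and $h_nM_{l,k}$ has a constant density $a_0^l>0$.
For each $p\ge1$, $h_n\tr(\mce^1_{(k)}(GG^\top)^p)$ has a constant density $a_p^1\ge0$.
\item[Assumption (A5).] For $l\in\{1,2\}$, the sequence $|\mce^l_{(q_n+1)}\mfi_l|$ is tight. For each $p\ge0$, the arrays
\[
\mfi_1^\top\mce^1_{(k)}(GG^\top)^p\mfi_1,\qquad \mfi_1^\top\mce^1_{(k)}(GG^\top)^pG\mfi_2,\qquad \mfi_2^\top\mce^2_{(k)}(G^\top G)^p\mfi_2
\]
have constant nonnegative densities $f_p^{1,1}$, $f_p^{1,2}$ and $f_p^{2,2}$.
\end{description}
Let $\chi(t,z)\in\R^\M$ have the entry $[C(\gamma_0)z]_l1_{I_i^l}(t)$ in the position of $I_i^l$, and let
\[
\mcs=\binom{\mcs^\gamma}{\mcs^\alpha},\qquad
\mcs^\gamma=\Big(\frac{h_n}2\chi^\top\partial_{\gamma_j}S_n^{-1}(\gamma_0)\chi\Big)_{j=1}^{p_\gamma},\qquad
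\mcs^\alpha=\big(-\partial_{\alpha_j}\Delta\mcv(\alpha_0)^\top S_n^{-1}(\gamma_0)\chi\big)_{j=1}^{p_\alpha}.
\]
\begin{description}
\item[Assumption (A6).] $F_n=T_n^{-1}\int_0^{T_n}\int\mcs\mcs^\top(t,z)\,\nu(dz)dt$ converges in probability to a constant matrix $\Gamma_1$.
\item[Assumption (A7).] $a_1^1>0$, and for some $c_2,c_3>0$,
\[
\|\Sigma_\gamma-\Sigma_0\|^2\ge c_2|\gamma-\gamma_0|^2,\qquad |A(\alpha)-A(\alpha_0)|^2\ge c_3|\alpha-\alpha_0|^2\qquad(\gamma\in\Theta_\gamma,\ \alpha\in\Theta_\alpha).
\]
\end{description}
By continuity, the inequalities in (A7) extend to the closures of the parameter sets.

To describe the limit, set
\[
\rho=\frac{V^{1,2}}{\sqrt{V^1V^2}},\qquad \rho_0=\rho(\gamma_0),\qquad B_l=\sqrt{\frac{V^l(\gamma_0)}{V^l}},\qquad
\phi_l=\frac{A^l-A^l(\alpha_0)}{\sqrt{V^l(\gamma_0)}},\qquad a(x)=\sum_{p\ge1}a_p^1x^{2p}.
\]
With all gradients taken at the true values, let $\Gamma_2=\diag(\mci_\gamma,\mci_\alpha)$, where
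\begin{align}
\mci_\gamma&=2\sum_{l=1}^2\big(a_0^l+a(\rho_0)\big)(\partial_\gamma B_l)^{\otimes2}+\frac{a'(\rho_0)}{\rho_0}(\partial_\gamma\rho)^{\otimes2}
-a(\rho_0)\Big(\frac{\partial_\gamma\rho}{\rho_0}-\partial_\gamma B_1-\partial_\gamma B_2\Big)^{\otimes2},\label{Igamma-def}\\
\mci_\alpha&=\sum_{p\ge0}\rho_0^{2p}\Big\{\sum_{l=1}^2f_p^{l,l}(\partial_\alpha\phi_l)^{\otimes2}
-\rho_0f_p^{1,2}\big(\partial_\alpha\phi_1\partial_\alpha\phi_2^\top+\partial_\alpha\phi_2\partial_\alpha\phi_1^\top\big)\Big\}.\label{Ialpha-def}
\end{align}
The first formula is extended by continuity to $\rho_0=0$.

\begin{theorem}[Ogihara and Uehara~\cite{ogi-ueh26}]\label{main-thm}
Under (A1)--(A7), the matrix $\Gamma_2$ is positive definite and
\[
\sqrt{T_n}\binom{\ges-\gamma_0}{\aes-\alpha_0}\TOD N\big(0,\Gamma_2^{-1}\Gamma_1\Gamma_2^{-1}\big).
\]
\end{theorem}

On the way we find that (A5) is not a restriction.
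Let $\mca$ be the $2\times p_\alpha$ Jacobian matrix of $A$ at $\alpha_0$.

\begin{proposition}\label{A5-prop}
Assume (A2) and $r_n\TOP0$. Then (A5) holds with $f_p^{1,1}=f_p^{1,2}=f_p^{2,2}=1$ for all $p$, and $\mci_\alpha=\mca^\top\Sigma_0^{-1}\mca$.
\end{proposition}

The lower right block of $\Gamma_1$ also equals $\mci_\alpha$, as noted at the end of Section~\ref{alpha-subsection}.
Thus $\aes$ has the asymptotic variance $(\mca^\top\Sigma_0^{-1}\mca)^{-1}$, whatever the sampling scheme.

The proof needs less than is assumed.
It uses moments of $J_1$ up to order six, two derivatives of $A$, three derivatives of $C$, the case $\delta=0$ of (A3), and the case $s_k=k$ of (A4).
Condition~\eqref{hn-cond} enters only through $h_n\to0$, $T_n\to\infty$ and $nh_n^3\to0$.

\section{Proofs}\label{proofs-section}

\subsection{Preparation}

We write $h=h_n$ and $T=T_n$, and take $n$ so large that $T\ge1$.
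The relation $x\lesssim x'$ means $x\le cx'$ with a nonrandom constant $c$ that does not depend on $n$ or on the sampling times.
Let $\Pi$ be the $\sigma$-field of the sampling times, and $E_\Pi$ the conditional expectation given $\Pi$.
By the conditional Markov inequality, an $O_p$ or $o_p$ bound for $E_\Pi|\xi_n|$ implies the same bound for $\xi_n$.

Let $\tN$ be the compensated jump measure of $J$, and put
\[
\tN(g)=\int_0^T\!\!\int g(t,z)\,\tN(dt,dz),\qquad \mu(g)=\int_0^T\!\!\int g(t,z)\,\nu(dz)dt .
\]
We use the following standard facts (see \cite{app09,sat99}).
Under (A1), $J_t=\int_0^t\int z\,\tN(ds,dz)$, $\int zz^\top\nu(dz)=I$, and $\int|z|^q\nu(dz)<\infty$ for $q\ge2$.
Conditioning on $\Pi$ does not change the law of $J$. Hence, for a real $\Pi$-measurable kernel $g$ with $\mu(g^2)<\infty$,
\begin{equation}\label{poisson-eq}
E_\Pi[\tN(g)^2]=\mu(g^2),\qquad E_\Pi[e^{i\tN(g)}]=\exp\mu(e^{ig}-1-ig).
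\end{equation}
We also use the It\^o isometry for predictable kernels and integration by parts.

Let $U(t)$ be the $\M\times2$ block diagonal matrix whose $l$-th block is the column $(|I_i^l|^{-1/2}1_{I_i^l}(t))_i$.
For a symmetric $2\times2$ matrix $H$, define
\[
K(H)=\int_0^TU(t)HU(t)^\top dt=\begin{pmatrix}H_{11}I&H_{12}G\\H_{12}G^\top&H_{22}I\end{pmatrix}.
\]
The linear map $K$ preserves the order of symmetric matrices, and $K(I)=I$.
Therefore $\|K(H)\|\le\|H\|$. We put
\[
K_\gamma=K(\Sigma_\gamma),\qquad K_0=K_{\gamma_0},\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\bG=K(\sigma)=\begin{pmatrix}0&G\\G^\top&0\end{pmatrix}.
\]
Then $S_n(\gamma)=\mcd^{1/2}K_\gamma\mcd^{1/2}$, $\|G\|=\|\bG\|\le1$ and $K_\gamma\ge c_1I$.
By (A2), the matrices $K_\gamma$ and $K_\gamma^{-1}$ and their derivatives up to order three are bounded in operator norm, uniformly in $\gamma$ and in the sampling times.
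If $P_1$ and $P_2$ denote the projections onto the first $\M_1$ and the last $\M_2$ coordinates, then
\begin{equation}\label{factor-eq}
K_\gamma=\Lambda_\gamma(I+\rho(\gamma)\bG)\Lambda_\gamma,\qquad \Lambda_\gamma=\sqrt{V^1(\gamma)}\,P_1+\sqrt{V^2(\gamma)}\,P_2 .
\end{equation}

Next, let $\mfi=\int_0^TU(t)dt$, the $\M\times2$ block diagonal matrix with blocks $\mfi_1$ and $\mfi_2$. It satisfies
\begin{equation}\label{mfi-eq}
\mfi^\top U(t)=\diag(1_{\{t<\tau_1\}},1_{\{t<\tau_2\}}),\qquad \mfi^\top\mfi=\diag(\tau_1,\tau_2),\qquad T-r_n\le\tau_l\le T.
\end{equation}
With $y(t,z)=U(t)C(\gamma_0)z=\mcd^{-1/2}\chi(t,z)$ and $Y=\tN(y)$, we have almost surely
\[
Z:=\mcd^{-1/2}\Delta X=Y+\mfi A(\alpha_0),\qquad \mcd^{-1/2}\Delta\mcv(\alpha)=\mfi A(\alpha),
\]
and the kernels in (A6) become
\begin{equation}\label{kernel-eq}
\mcs^\gamma_j=\frac h2\,y^\top Q_jy\quad\text{with }Q_j=\partial_{\gamma_j}K_\gamma^{-1}\big|_{\gamma=\gamma_0},\qquad
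\mcs^\alpha=-\mca^\top\mfi^\top K_0^{-1}y .
\end{equation}
Since $\mu(yy^\top)=K_0$, every $\Pi$-measurable vector $x$ satisfies
\begin{equation}\label{linear-eq}
E_\Pi[(x^\top Y)^2]=\mu\big((x^\top y)^2\big)=x^\top K_0x\lesssim|x|^2 .
\end{equation}
The function $\tr(U(t)U(t)^\top)$ is at most $2/\ur$, and its integral is $\M$. Hence
\begin{equation}\label{moment-eq}
\mu(|y|^{2k})\lesssim\M\,\ur^{\,1-k}\qquad(k=1,2,3).
\end{equation}

\begin{lemma}\label{end-lem}
For every symmetric $H$, we have $\|K(H)\mfi-\mfi H\|\le\|H\|\sqrt{r_n}$. Consequently, under (A2),
\[
\sup_\gamma\|K_\gamma^{-1}\mfi-\mfi\Sigma_\gamma^{-1}\|\lesssim\sqrt{r_n}.
\]
\end{lemma}

\begin{proof}
For a unit vector $v\in\R^2$,
\[
(K(H)\mfi-\mfi H)v=\int_0^TU(t)f(t)dt,\qquad f(t)=H(U(t)^\top\mfi-I)v.
\]
By~\eqref{mfi-eq}, $|f|\le\|H\|$, and $f(t)=0$ for $t<T-r_n$.
The identity $K(I)=I$ says that the rows of $U$ are orthonormal in $L^2([0,T];\R^2)$, so Bessel's inequality gives the first bound.
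The second follows from $K_\gamma^{-1}\mfi-\mfi\Sigma_\gamma^{-1}=K_\gamma^{-1}(\mfi\Sigma_\gamma-K_\gamma\mfi)\Sigma_\gamma^{-1}$.
\end{proof}

For a function $f$ of $\gamma$, let $\|f\|_{C^2}=\sum_{k=0}^2\sup_{\bar\Theta_\gamma}|\partial_\gamma^kf|$.

\begin{lemma}\label{unif-lem}
Assume (A2). Let $\ell$ be a random linear functional on $\M\times\M$ matrices, and let $\eta$ be a $\Pi$-measurable variable such that $E_\Pi|\ell(Q)|\le\eta\|Q\|$ for all $\Pi$-measurable $Q$.
Then $f(\gamma)=\ell(K_\gamma^{-1})$ satisfies $E_\Pi\|f\|_{C^2}\lesssim\eta$.
\end{lemma}

\begin{proof}
By (A2) and compactness, $\sup_\gamma|\rho(\gamma)|\le\bar\rho$ for some $\bar\rho\in(0,1)$.
Inverting~\eqref{factor-eq} by the Neumann series gives
\[
f(\gamma)=\sum_{p\ge0}\sum_{l,l'=1}^2\frac{(-\rho(\gamma))^p}{\sqrt{V^l(\gamma)V^{l'}(\gamma)}}\;\ell(P_l\bG^pP_{l'}).
\]
The $C^2$ norm of the scalar coefficient is at most a fixed multiple of $(1+p)^2\bar\rho^{\,p}$, which is summable.
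The matrix $P_l\bG^pP_{l'}$ does not involve $\gamma$ and has norm at most $1$.
So the series converges in $C^2$, and we may bound $E_\Pi\|f\|_{C^2}$ term by term.
\end{proof}

\begin{lemma}\label{quad-lem}
Assume (A1) and (A2), and let $\ell_n(Q)=Z^\top QZ-\tr(QK_0)$. For every $\Pi$-measurable $Q$,
\[
E_\Pi\big|\ell_n(Q)-\tN(y^\top Qy)\big|\lesssim(\sqrt\M+T)\|Q\|,\qquad
E_\Pi\big|\tN(y^\top Qy)\big|\lesssim\sqrt{\M/\ur}\,\|Q\|.
\]
\end{lemma}

\begin{proof}
The second bound follows from~\eqref{poisson-eq} and~\eqref{moment-eq}.
For the first, we may replace $Q$ by its symmetric part.
Let $Y_t=\tN(1_{[0,t]}y)$.
The sum of the quadratic form $Q$ over the jumps of this martingale is $\tN(y^\top Qy)+\mu(y^\top Qy)$, and $\mu(y^\top Qy)=\tr(QK_0)$.
With $x=\mfi A(\alpha_0)$, integration by parts therefore gives
\[
\ell_n(Q)-\tN(y^\top Qy)=2\int_0^TY_{t-}^\top Q\,dY_t+2x^\top QY+x^\top Qx .
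\]
The conditional covariance of $Y_t$ is at most $K_0$.
By the It\^o isometry and~\eqref{moment-eq}, the conditional second moment of the integral is thus at most $\mu(y^\top QK_0Qy)\lesssim\M\|Q\|^2$.
Since $|x|^2\lesssim T$, the other two terms contribute $\lesssim(\sqrt T+T)\|Q\|$ by~\eqref{linear-eq}.
\end{proof}

\subsection{Asymptotic behavior of $\ges$}

Let $t_p=\tr((GG^\top)^p)$ for $p\ge1$. Since $\|G\|\le1$, we have $0\le t_p\le\M_1\wedge\M_2$.
Take $s_k=k$ in (A4), sum over $1\le k\le q_n+1$, and divide by $T$.
We have $q_n/T\to1$, and the last summand lies between $0$ and the tight variable $hM_{l,q_n+1}$. Hence
\begin{equation}\label{trace-lim}
\M_l/n\TOP a_0^l,\qquad t_p/n\TOP a_p^1 .
\end{equation}
Up to a term that does not depend on $\gamma$,
\begin{equation}\label{H1-eq}
\HH_n^1(\gamma)=-L_n(\gamma)-\tfrac12W_n(\gamma),
\end{equation}
where $W_n(\gamma)=\ell_n(K_\gamma^{-1})$ and
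\[
L_n(\gamma)=\tfrac12\big\{\tr(K_\gamma^{-1}K_0)-\M-\log\det(K_\gamma^{-1}K_0)\big\}.
\]
The function $L_n$ is the Kullback--Leibler divergence of $N(0,K_0)$ from $N(0,K_\gamma)$. It vanishes at $\gamma_0$, and
\begin{equation}\label{dL-eq}
\partial_{\gamma_j}L_n(\gamma)=\tfrac12\tr\big(\partial_{\gamma_j}(K_\gamma^{-1})\,(K_0-K_\gamma)\big).
\end{equation}
In particular, $\partial_\gamma L_n(\gamma_0)=0$ and $\sup_\gamma|\partial_\gamma^3L_n|\lesssim\M$.

\begin{lemma}\label{contrast-lem}
Assume (A2), (A4) and (A7). Then $t_1|\gamma-\gamma_0|^2\lesssim L_n(\gamma)$ on $\bar\Theta_\gamma$, and $n^{-1}\partial_\gamma^2L_n(\gamma_0)\TOP\mci_\gamma$.
The matrix $\mci_\gamma$ is positive definite.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_i$ of $K_\gamma^{-1/2}K_0K_\gamma^{-1/2}$ stay in a fixed compact subset of $(0,\infty)$, on which $\lambda-1-\log\lambda\gtrsim(\lambda-1)^2$.
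With the Frobenius norm $\|\cdot\|_F$ and $H=\Sigma_0-\Sigma_\gamma$, we get
\[
L_n(\gamma)\gtrsim\sum_i(\lambda_i-1)^2=\|K_\gamma^{-1/2}K(H)K_\gamma^{-1/2}\|_F^2\gtrsim\|K(H)\|_F^2
=\M_1H_{11}^2+\M_2H_{22}^2+2t_1H_{12}^2\ge t_1\|H\|^2 .
\]
The first claim now follows from (A7).

Fix $v\in\R^{p_\gamma}$, and let a dot denote the derivative at $\gamma_0$ in the direction $v$.
Put $\beta_l=\dot B_l$, $\mcb=\beta_1P_1+\beta_2P_2$ and $R=I+\rho_0\bG$.
Then $\dot\Lambda=-\Lambda_{\gamma_0}\mcb$, so~\eqref{factor-eq} shows that $K_0^{-1}\dot K$ is similar to $\dot\rho R^{-1}\bG-R^{-1}\mcb R-\mcb$.
As $R$ commutes with $\bG$, differentiating~\eqref{dL-eq} gives
\[
v^\top\partial_\gamma^2L_n(\gamma_0)v=\tfrac12\tr\big((K_0^{-1}\dot K)^2\big)
=\tfrac12\dot\rho^2\tr(R^{-2}\bG^2)-2\dot\rho\tr(R^{-1}\bG\mcb)+\tr(\mcb^2)+\tr(R^{-1}\mcb R\mcb).
\]
Insert $\mcb R\mcb=\mcb^2+\rho_0\beta_1\beta_2\bG$, and expand $R^{-1}$ and $R^{-2}$ in powers of $\bG$.
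The diagonal blocks of an odd power vanish, and both diagonal blocks of $\bG^{2p}$ have trace $t_p$ for $p\ge1$. The result is
\[
v^\top\partial_\gamma^2L_n(\gamma_0)v=2\sum_{l=1}^2\M_l\beta_l^2+\sum_{p\ge1}t_p\Big\{(2p-1)\rho_0^{2p-2}\dot\rho^2+2\rho_0^{2p-1}\dot\rho(\beta_1+\beta_2)+\rho_0^{2p}(\beta_1-\beta_2)^2\Big\}.
\]
The terms in braces are absolutely summable, and $t_p/n\le\M/n=O_p(1)$ uniformly in $p$.
By~\eqref{trace-lim}, the right side divided by $n$ converges in probability to the same expression with $a_0^l$ and $a_p^1$ in place of $\M_l$ and $t_p$.
This is $v^\top\mci_\gamma v$. Indeed, the coefficient of $a_p^1$, $p\geq1$, in $v^\top\mci_\gamma v$ is, by~\eqref{Igamma-def},
\[
2\rho_0^{2p}(\beta_1^2+\beta_2^2)+2p\rho_0^{2p-2}\dot\rho^2-\rho_0^{2p-2}\big(\dot\rho-\rho_0(\beta_1+\beta_2)\big)^2,
\]
which equals the term in braces.
Finally, the first claim gives $v^\top\partial_\gamma^2L_n(\gamma_0)v\gtrsim t_1|v|^2$, so $v^\top\mci_\gamma v\gtrsim a_1^1|v|^2$.
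\end{proof}

The conditional covariance of $T^{-1/2}\tN(\mcs)$ is $F_n$. Hence $T^{-1/2}\tN(\mcs)=O_p(1)$ under (A6).

\begin{proposition}\label{gamma-prop}
Assume (A1)--(A7). Then $\sqrt T(\ges-\gamma_0)=-\mci_\gamma^{-1}T^{-1/2}\tN(\mcs^\gamma)+o_p(1)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{unif-lem} and~\ref{quad-lem}, \eqref{trace-lim} and (A3),
\[
\frac1nE_\Pi\|W_n\|_{C^2}\lesssim\Big(\frac\M n\cdot\frac h{T\ur}\Big)^{1/2}+\frac{\sqrt\M}n+h\TOP0 .
\]
Since $\ges$ maximizes~\eqref{H1-eq}, we have $t_1|\ges-\gamma_0|^2\lesssim L_n(\ges)\le\sup_\gamma|W_n|=o_p(n)$.
As $t_1/n\TOP a_1^1>0$, it follows that $\ges\TOP\gamma_0$.
Lemma~\ref{contrast-lem} and the bounds on $\partial_\gamma^3L_n$ and $\partial_\gamma^2W_n$ then show that $-n^{-1}\partial_\gamma^2\HH_n^1=\mci_\gamma+o_p(1)$, uniformly on the segment from $\gamma_0$ to $\ges$.
With probability tending to one, $\ges$ is an interior point and $\partial_\gamma\HH_n^1(\ges)=0$. On this event,
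\[
(\mci_\gamma+o_p(1))\sqrt T(\ges-\gamma_0)=\frac{\sqrt T}n\partial_\gamma\HH_n^1(\gamma_0)=-\frac h{2\sqrt T}\big(\ell_n(Q_j)\big)_{j=1}^{p_\gamma}.
\]
By Lemma~\ref{quad-lem} and~\eqref{kernel-eq}, the right side differs from $-T^{-1/2}\tN(\mcs^\gamma)$ by
\[
O_p\big(hT^{-1/2}(\sqrt n+T)\big)=O_p\big(\sqrt h+\sqrt{nh^3}\big)=o_p(1).\qedhere
\]
\end{proof}

\subsection{Asymptotic behavior of $\ain$ and $\aes$}\label{alpha-subsection}

\begin{proof}[Proof of Proposition~\ref{A5-prop}]
Lemma~\ref{end-lem} with $H=\sigma$ and a telescoping sum give $\|\bG^j\mfi-\mfi\sigma^j\|\le j\sqrt{r_n}$ for $j\ge0$.
Taking $j=2p$ and $j=2p+1$, we see that each of the vectors
\[
(GG^\top)^p\mfi_1-\mfi_1,\qquad (GG^\top)^pG\mfi_2-\mfi_1,\qquad (G^\top G)^p\mfi_2-\mfi_2
\]
has length at most $(2p+1)\sqrt{r_n}$.
The number $\mfi_l^\top\mce^l_{(k)}\mfi_l=|\mce^l_{(k)}\mfi_l|^2$ is the total length of the intervals $I_i^l$ that end in $(s_{k-1},s_k]$.
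It is at most $1+r_n$ for all $k$, and it is within $r_n$ of $s_k-s_{k-1}$ for $k\le q_n$.
So the three arrays in (A5) are within $r_n+(2p+1)\sqrt{r_n(1+r_n)}$ of $s_k-s_{k-1}$ for $k\le q_n$.
This proves (A5) with all densities equal to $1$.
Summing the geometric series in~\eqref{Ialpha-def} then gives $\mci_\alpha=\mca^\top\Sigma_0^{-1}\mca$.
\end{proof}

By (A7), $|\mca v|^2\ge c_3|v|^2$ for all $v$, so $\mci_\alpha$ is positive definite.

\begin{proposition}\label{alpha-prop}
Assume (A1)--(A7). Then $\sqrt T(\aes-\alpha_0)=-\mci_\alpha^{-1}T^{-1/2}\tN(\mcs^\alpha)+o_p(1)$.
\end{proposition}

\begin{proof}
Let $d(\alpha)=A(\alpha)-A(\alpha_0)$.
The initial estimator minimizes $|Y-\mfi d(\alpha)|^2$. Comparing with $\alpha_0$ and using~\eqref{mfi-eq}, we get
\[
(T-r_n)|d(\ain)|^2\le|\mfi d(\ain)|^2\le2|d(\ain)|\,|\mfi^\top Y| .
\]
Since $\mfi^\top Y=O_p(\sqrt T)$ by~\eqref{linear-eq}, (A7) gives $\ain-\alpha_0=O_p(T^{-1/2})$.

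Up to a term that does not depend on $\alpha$,
\[
\HH_n^2(\alpha)=d(\alpha)^\top w_n(\ges)-\tfrac12d(\alpha)^\top\Psi_n(\ges)d(\alpha),\qquad
w_n(\gamma)=\mfi^\top K_\gamma^{-1}Y,\qquad \Psi_n(\gamma)=\mfi^\top K_\gamma^{-1}\mfi .
\]
By~\eqref{linear-eq}, $E_\Pi|\mfi^\top QY|\lesssim\sqrt T\|Q\|$.
Lemma~\ref{unif-lem}, applied to the two coordinates, yields $\|w_n\|_{C^2}=O_p(\sqrt T)$.
As $\ges$ is consistent, $w_n(\ges)=w_n(\gamma_0)+o_p(\sqrt T)$, and therefore~\eqref{kernel-eq} gives
\begin{equation}\label{alpha-score}
\partial_\alpha\HH_n^2(\alpha_0)=\mca^\top w_n(\ges)=-\tN(\mcs^\alpha)+o_p(\sqrt T).
\end{equation}
Lemma~\ref{end-lem} and~\eqref{mfi-eq} give
\begin{equation}\label{Psi-lim}
\sup_\gamma\|T^{-1}\Psi_n(\gamma)-\Sigma_\gamma^{-1}\|\lesssim\sqrt{r_n/T}+r_n/T\TOP0 .
\end{equation}
Hence $-T^{-1}\partial_\alpha^2\HH_n^2$ converges in probability, uniformly in $\alpha$, to $\frac12\partial_\alpha^2(d^\top\Sigma_0^{-1}d)$.
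This function is continuous and equals $\mci_\alpha$ at $\alpha_0$.
So $-T^{-1}\partial_\alpha^2\HH_n^2=\mci_\alpha+o_p(1)$, uniformly on the segment from $\alpha_0$ to $\ain$.
Expanding $\partial_\alpha\HH_n^2(\ain)$ around $\alpha_0$ in the definition of $\aes$, we obtain
\[
\sqrt T(\aes-\alpha_0)=\sqrt T(\ain-\alpha_0)+(\mci_\alpha+o_p(1))^{-1}\Big\{T^{-1/2}\partial_\alpha\HH_n^2(\alpha_0)-(\mci_\alpha+o_p(1))\sqrt T(\ain-\alpha_0)\Big\}.
\]
The two terms in $\ain$ cancel up to $o_p(1)$, and~\eqref{alpha-score} completes the proof.
\end{proof}

By~\eqref{kernel-eq}, the lower right block of $F_n$ is $T^{-1}\mca^\top\Psi_n(\gamma_0)\mca$. It tends to $\mci_\alpha$ by~\eqref{Psi-lim}, as claimed in Section~\ref{main-section}.

\subsection{Asymptotic normality}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We have shown that $\Gamma_2$ is positive definite.
By Propositions~\ref{gamma-prop} and~\ref{alpha-prop}, it remains to prove that $T^{-1/2}\tN(\mcs)\TOD N(0,\Gamma_1)$.
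Fix $u=(u_\gamma,u_\alpha)\in\R^{p_\gamma}\times\R^{p_\alpha}$, put $Q=\sum_j[u_\gamma]_jQ_j$ and $v=\mca u_\alpha$, and define
\[
g_n=T^{-1/2}\Big(\frac h2\,y^\top Qy-v^\top\Sigma_0^{-1}\mfi^\top y\Big).
\]
By~\eqref{kernel-eq}, $g_n-T^{-1/2}u^\top\mcs=T^{-1/2}x^\top y$ with $x=(K_0^{-1}\mfi-\mfi\Sigma_0^{-1})v$.
By~\eqref{linear-eq} and Lemma~\ref{end-lem}, the squared $L^2(\mu)$ norm of this difference is $\lesssim r_n/T$.
Together with (A6), this gives
\[
T^{-1/2}u^\top\tN(\mcs)=\tN(g_n)+o_p(1),\qquad \mu(g_n^2)\TOP u^\top\Gamma_1u .
\]
We have $|\mfi^\top y|\lesssim|z|$ by~\eqref{mfi-eq}. Hence~\eqref{moment-eq} with $k=3$, \eqref{trace-lim} and (A3) yield
\[
\mu(|g_n|^3)\lesssim T^{-3/2}\big(h^3\M\,\ur^{-2}+T\big)=\frac\M n\Big\{\frac1T\Big(\frac h{\ur}\Big)^4\Big\}^{1/2}+T^{-1/2}\TOP0 .
\]
Since $|e^{is}-1-is+s^2/2|\le|s|^3/6$ for real $s$, formula~\eqref{poisson-eq} shows that
\[
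E_\Pi[e^{i\tN(g_n)}]=\exp\Big\{-\tfrac12\mu(g_n^2)+O\big(\mu(|g_n|^3)\big)\Big\}\TOP\exp\big(-\tfrac12u^\top\Gamma_1u\big).
\]
The left side is bounded by $1$, so its expectation has the same limit.
Thus the characteristic function of $T^{-1/2}\tN(\mcs)$ converges at every $u$ to that of $N(0,\Gamma_1)$.
\end{proof}

\end{document}
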